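\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{QU}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{Abelian varieties with a normal hypersurface model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct normal hypersurfaces in $\bP^4$, $\bP^5$ and $\bP^6$ which are birational to abelian varieties. We also show that the least degree of a normal surface in $\bP^3$ birational to an abelian surface is exactly $6$.
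\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$. A \emph{normal hypersurface model} of $X$ is a normal hypersurface in $\bP^{n+1}$ birational to $X$. A general projection is usually singular along a divisor, so the existence of such a model is a strong condition: for instance, it forces three general points of $X$ to lie on a birational image of a smooth plane curve. In this paper we ask whether abelian varieties of dimension greater than two can have such models, and how small the degree can be in dimension two. Let $E$ be the elliptic curve $y^2=x^3+1$. Our main result answers the first question.

\begin{thmIntr}\label{ThmA}
For $n=3,4,5$ the abelian variety $E^n$ is birational to a normal hypersurface in $\bP^{n+1}$. For $n=3$ the hypersurface can be taken of degree $12$.
\end{thmIntr}

The second question has the following complete answer.

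\begin{thmIntr}\label{ThmB}
Put $q=x^2+yz$. The sextic surface
\[
w^6=x^2q^2-4q^3+18xz^3q-4x^3z^3-27z^6
\]
in $\bP^3$ is normal and birational to $E\times E$. Consequently, the least degree of a normal surface in $\bP^3$ birational to an abelian surface is $6$.
\end{thmIntr}

The problem goes back at least to Nakamura and Umezu \cite{NU}, who showed that no normal surface of degree at most $5$ is birational to an abelian surface (see also \cite[Introduction]{CLM1}). The first examples in any degree were found recently by Chen, Lazarsfeld and Moretti \cite{CLM1}. They give a model of degree $9$ for $E\times E$, a model for the square of the elliptic curve with $j=1728$, and models of degree $10$ for a one-parameter family of Jacobians. In \cite{CLM2} the same authors exhibit surfaces with no normal model in $\bP^3$ at all. To our knowledge, no abelian variety of dimension at least $3$ was known to have a normal hypersurface model.

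We borrow from \cite{CLM1} the observation that a cyclic cover of $\bP^n$ with \emph{reduced} branch divisor has such a model, and we apply it to $E^n\to E^n/\mu_6$. Thus we need a birational identification of the quotient with $\bP^n$ of a very particular kind. An arbitrary one will not do: the exceptional divisors over the points with stabilizer $\mu_2$ or $\mu_3$ appear in the branch divisor with multiplicity greater than one, so they must all be contracted. The quotients $E^n/\mu_6$ are the Ueno--Campana varieties. Oguiso and Truong \cite{OT} proved that $E^3/\mu_6$ is rational, and Mellit \cite{Me} derived the rationality for $n=4,5$ from conjectural counts of rational curves. The idea of fibering these quotients by curves attached to the lattice $E_8$ appears in Mellit's paper. We use no curve count; its place is taken by the Torelli theorem for del Pezzo surfaces with an anticanonical curve. The link between cuspidal curves and maps from cyclic multiple planes to $E$, which underlies Theorem \ref{ThmB}, is classical, see \cite{Za}, \cite{CL}.

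Our method stops at $n=5$, since $E^n/\mu_6$ is not uniruled for $n\ge 6$ by the Reid--Tai criterion. We leave the following open.

\begin{QU}
Is there an abelian variety of dimension at least $6$ with a normal hypersurface model?
\end{QU}

We also make no claim about general abelian varieties, as all our examples are powers of one elliptic curve.

\begin{QU}
Which abelian surfaces are birational to normal sextics? Is there a non-constant family of abelian threefolds with normal models in $\bP^4$?
\end{QU}

\textbf{Structure of the paper.} Section \ref{sec:cyclic} contains two lemmas on cyclic covers. In Section \ref{sec:disc} we identify the sixth root of the discriminant of a binary cubic by passing to a Galois cover. This gives Theorem \ref{ThmB} and the case $n=3$ of Theorem \ref{ThmA}. In Section \ref{sec:dP} we construct a del Pezzo surface over the function field of $E^3/\mu_6$, which is used in Section \ref{sec:45} to treat $n=4,5$.

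\section{Cyclic covers with reduced branch divisor}\label{sec:cyclic}

We fix the following notation:
\begin{itemize}
\item $\omega=e^{2\pi i/3}$ and $R=\bZ[\omega]$, so that $E\simeq\bC/R$;
\item on an elliptic curve with $j=0$, and for $\zeta\in\mu_6$, $[\zeta]$ is the automorphism with derivative $\zeta$ at the origin; on $y^2=x^3+c$ it is $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$;
\item $\mu_6$ acts on $E^n$ diagonally through the automorphisms $[\zeta]$;
\item for a non-constant squarefree $F\in\bC[t_1,\dots,t_n]$, $V_F\subset\bC^{n+1}$ is the irreducible variety $w^6=F(t)$, on which $\mu_6$ acts by $w\mapsto\zeta w$.
\end{itemize}

The first lemma is \cite[Proposition 1.6 and Remark 1.8]{CLM1}, up to a change of coordinates. We include the short proof.

\begin{lem}\label{lem:normal}
Let $n\ge2$ and let $F\in\bC[t_1,\dots,t_n]$ be non-constant and squarefree. Then $V_F$ has a normal hypersurface model. If $6$ divides $\deg F$, it has one of degree $\deg F$.
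\end{lem}

\begin{proof}
Let $\delta=\deg F$. If $6\nmid\delta$, make a linear change so that $t_1^\delta$ occurs in $F$, and then substitute $t_1+t_2^6$ for $t_1$. These are automorphisms of $\bC^n$, and the new polynomial has degree $6\delta$. So we may assume $\deg F=6b$. The homogenization $\overline F(t_0,\dots,t_n)$ is squarefree. Let $Q$ be a general form of degree $b-1$, and consider
\[
X=\{(wQ)^6=\overline F\}\subset\bP^{n+1}.
\]
At a singular point of $X$, the derivative in $w$ gives $wQ=0$. The other derivatives then show that $t$ lies in the cone $\Sigma\subset\bC^{n+1}$ where $d\overline F=0$. We have $\dim\Sigma\le n-1$ and $\dim(\Sigma\cap\{Q=0\})\le n-2$. Hence $\dim\operatorname{Sing}X\le n-2$, so $X$ is irreducible, and normal by Serre's criterion. On the chart $t_0=1$ the map $(t,w)\mapsto(t,wQ)$ is birational onto $V_F$.
\end{proof}

The second lemma allows us to raise the dimension. It says that, for a family of cyclic covers of the line, reducedness can be checked on the generic fiber and along one section.

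\begin{lem}\label{lem:leading}
Let $k=\bC(t_1,\dots,t_m)$ and let $\Delta\in\bC[t_1,\dots,t_m]$ be squarefree. Let $g\in k[z]$ be a separable polynomial of degree $6b>0$ whose leading coefficient lies in $\Delta\cdot(k^*)^6$. Then $k(z)(\sqrt[6]{g})$ is the function field of $V_G$ for a squarefree polynomial $G$ in $m+1$ variables.
\end{lem}

\begin{proof}
Dividing $g$ by a sixth power, we may assume that its leading coefficient is $\Delta$. Let $h\in\bC[t]$ be a common denominator of the other coefficients. Then
\[
G(t,z)=h^{6b}g(z/h)=\Delta z^{6b}+\cdots
\]
lies in $\bC[t,z]$ and defines an isomorphic field. Suppose that $p^2$ divides $G$, with $p$ irreducible. If $p$ involves $z$, then $g$ is not separable. Otherwise $p^2$ divides $\Delta$. Both are excluded.
\end{proof}

\section{The discriminant of a binary cubic}\label{sec:disc}

For a binary cubic $P=aU^3+bU^2V+cUV^2+dV^3$ we normalize the discriminant as
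\[
D(P)=D(a,b,c,d)=-\tfrac1{27}\,(b^2c^2-4ac^3-4b^3d+18abcd-27a^2d^2).
\]
It is an invariant of weight $6$, equal to $1$ on $U^3+V^3$. Hence, for linear forms $L$ and $M$,
\begin{equation}\label{eq:det}
D(L^3+M^3)=\det(L,M)^6 .
\end{equation}
Every cubic with $D(P)\neq0$ can be written as $L^3+M^3$. The pairs $(L,M)$ with this property are permuted simply transitively by the stabilizer $H\subset GL_2(\bC)$ of $U^3+V^3$. This group has order $18$ and is generated by $(L,M)\mapsto(\omega L,M)$ and $(L,M)\mapsto(M,L)$. The determinant maps $H$ onto $\mu_6$, with kernel generated by
\[
\theta\colon(L,M)\longmapsto(\omega L,\omega^2M).
\]
We will use the two polynomials
\[
\Delta_2(b,c)=D(1,b,c,1),\qquad \Delta_3(x,y,b)=D(x^3,\,b,\,1-x^3-y^3-b,\,y^3).
\]

\begin{lem}\label{lem:squarefree}
The polynomials $\Delta_2$ and $\Delta_3$ are squarefree, and $\deg\Delta_3=12$.
\end{lem}

\begin{proof}
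As a polynomial in $c$, $\Delta_2$ is a cubic with constant leading coefficient. As a polynomial in $b$, $\Delta_3$ is a quartic with constant leading coefficient. So in each case it suffices to find one specialization with distinct roots. We have $-27\Delta_2(0,c)=-4c^3-27$, and
\[
-27\Delta_3(1,1,b)=m^2-6m-23,\qquad m=b^2+b.
\]
The roots $m=3\pm4\sqrt2$ are distinct and different from $-1/4$, so they give four values of $b$. Finally, the part of highest degree of $-27\Delta_3$ is $4x^3(x^3+y^3)^3-27x^6y^6$.
\end{proof}

\begin{prop}\label{prop:disc}
For $n=2,3$ there is a $\mu_6$-equivariant birational map between $V_{\Delta_n}$ and $E^n$.
\end{prop}

\begin{proof}
A point of $V_{\Delta_2}$ is a cubic $P$ with $P(1,0)=P(0,1)=1$, together with a sixth root $w$ of $D(P)$. A point of $V_{\Delta_3}$ is a tuple $(P,x,y,w)$ with
\[
P(1,0)=x^3,\qquad P(0,1)=y^3,\qquad P(1,1)=1,\qquad w^6=D(P).
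\]
We restrict to the open set where $w\ne0$, and also $xy\neq0$ if $n=3$. Let $W_n$ be the cover of this open set obtained by choosing $(L,M)$ with $P=L^3+M^3$ and $\det(L,M)=w$. By \eqref{eq:det} it is Galois with group $\langle\theta\rangle$. The whole group $H$ acts on $W_n$, and $\gamma\in H$ multiplies $w$ by $\det\gamma$.

Let $C$ be the Fermat cubic $X^3+Y^3=Z^3$, on which $H$ acts through the coordinates $(X,Y)$. Write $L=X_1U+X_2V$ and $M=Y_1U+Y_2V$. For $n=2$ the conditions on $P$ read $X_i^3+Y_i^3=1$, so $W_2$ is an open subset of $C\times C$. For $n=3$ we map $W_3$ to $C^3$ by taking the three points
\[
(X_1:Y_1:x),\qquad(X_2:Y_2:y),\qquad(X_1+X_2:Y_1+Y_2:1).
\]
Conversely, take three points of $C$ with $Z\ne0$ and distinct ratios $(X:Y)$, and write the third as $(X_3:Y_3:1)$. There is exactly one choice of homogeneous coordinates for the first two such that $(X_1,Y_1)+(X_2,Y_2)=(X_3,Y_3)$. So $W_3$ is an open subset of $C^3$. In both cases $H$ acts diagonally on $C^n$.

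An element $\gamma\in H$ multiplies the holomorphic form $(XdY-YdX)/Z^2$ of $C$ by $\det\gamma$. In particular $\theta$ is a translation, so $V_{\Delta_n}$ is birational to the abelian variety $B=C^n/\langle\theta\rangle$. Moreover, $\zeta\in\mu_6=H/\langle\theta\rangle$ acts on the holomorphic $1$-forms of $B$ as the scalar $\zeta$. A generator of $\mu_6$ therefore has a fixed point, which we take as the origin. Then $B=\bC^n/\Gamma$, where $\mu_6$ acts by scalars and $\Gamma$ is a torsion-free $R$-module. Since $R$ is principal, $\Gamma$ is free, and $B\simeq E^n$ equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Substituting $b=x$ and $c=x^2+y$ in $-27\Delta_2$, we get a squarefree polynomial of degree $6$, with leading form $-3x^6$. Its homogenization is the right hand side of the equation in the statement. The sextic is thus the hypersurface built in the proof of Lemma \ref{lem:normal}, with $Q=1$. It is normal, and it is birational to $E\times E$ by Proposition \ref{prop:disc}. By \cite{NU}, no normal surface of degree at most $5$ in $\bP^3$ is birational to an abelian surface.
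\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA} for $n=3$]
Combine Proposition \ref{prop:disc} with Lemmas \ref{lem:squarefree} and \ref{lem:normal}.
\end{proof}

\section{A del Pezzo surface of degree one}\label{sec:dP}

We refer to \cite[Chapter 8]{Do} and \cite[III.3]{Ko} for the following standard facts. Let $S$ be a del Pezzo surface of degree $1$ over a field $k$ of characteristic zero. Then $S$ is a smooth sextic
\begin{equation}\label{eq:weier}
y^2=x^3+a(u_0,u_1)\,x+f(u_0,u_1)
\end{equation}
in $\bP(1,1,2,3)$. The pencil $|-K_S|$ is spanned by $u_0$ and $u_1$. Its members are geometrically integral, and any two of them meet transversally at the unique base point $o$. We take $o$ as the origin of every smooth member.

We will write:
\begin{itemize}
\item $I$ for the lattice with orthogonal basis $h,e_1,\dots,e_8$, where $h^2=1$ and $e_i^2=-1$;
\item $\kappa=3h-\sum e_i$ and $\Lambda=\kappa^\perp$, so that $I=\bZ\kappa\oplus\Lambda$ and $\Lambda$ is the negative definite $E_8$ lattice, whose \emph{roots} are the vectors of square $-2$.
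\end{itemize}
A \emph{marking} of $S$ is an isometry $I\simeq\Pic(S)$ sending $\kappa$ to $-K_S$. The \emph{period} of a smooth member $C\in|-K_S|$ is the restriction map $\varphi_C\colon\Lambda\to\Pic^0(C)=C(k)$.

The next statement is the classical Torelli theorem for these pairs, see \cite{Mer}. We recall the proof because we need it over a non-closed field.

\begin{lem}\label{lem:torelli}
Let $C$ be an elliptic curve over $k$ and let $\varphi\colon\Lambda\to C(k)$ be a homomorphism with no root in its kernel. Then there is a marked del Pezzo surface $S$ of degree $1$ over $k$ containing $C$ as an anticanonical curve with period $\varphi$. It is unique up to an isomorphism preserving the marking and the embedding of $C$. The only automorphism of $S$ preserving the marking is the identity.
\end{lem}

\begin{proof}
Extend $\varphi$ to $\Phi\colon I\to\Pic(C)$ by $\Phi(\kappa)=\cO_C(o)$. Then $\Phi(h)$ has degree $3$ and embeds $C$ in $\bP^2_k$, while $\Phi(e_i)=\cO_C(p_i)$ with $p_i\in C(k)$. Suppose that two of the $p_i$ coincide, or three lie on a line, or six lie on a conic, or all eight lie on a cubic singular at one of them. In each case a root lies in $\ker\varphi$. So the points are in general position, and their blow up is the required surface.

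Conversely, on any marked surface the $e_i$ are classes of disjoint $(-1)$-curves. The system $|h|$ contracts them, and embeds $C$ in $\bP^2_k$ by $\Phi(h)$. So the surface is the blow up just described. An automorphism preserving the marking descends to a projectivity fixing all the $p_i$, hence it is trivial.
\end{proof}

Note that the uniqueness argument applies to the period of any smooth member. From now on we fix a vector $v\in\Lambda$ with $v^2=-4$.

\begin{lem}\label{lem:unique}
On a marked complex del Pezzo surface $S$ of degree $1$, at most one smooth member $C\in|-K_S|$ satisfies $\varphi_C(v)=0$.
\end{lem}

\begin{proof}
The class $e=2\kappa+v$ has $e^2=0$ and $e\cdot\kappa=2$. The cone of curves of $S$ is spanned by the $(-1)$-curves, whose classes are $\kappa+r$ with $r$ a root. Since $|v\cdot r|\le\sqrt8<3$, we get $e\cdot(\kappa+r)=2+v\cdot r\ge0$. So $e$ is nef, and $|e|$ is a base point free pencil whose members are smooth rational curves or pairs of $(-1)$-curves. No $(-1)$-curve passes through $o$, for it would be contained in the anticanonical curve through one of its other points. Hence the member $\Gamma\in|e|$ through $o$ is smooth.

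As $e\cdot(e-\kappa)<0$, the class $e-\kappa$ is not effective. Thus $|e|$ cuts on $C$ a complete linear system of degree $2$. If $\varphi_C(v)=0$, this system contains the divisor $2o$, so $C$ is tangent to $\Gamma$ at $o$. Only one anticanonical curve has this tangent direction.
\end{proof}

Let $\rho$ be the tenth power of a Coxeter element of $E_8$. It satisfies $\rho^2+\rho+1=0$, so letting $\omega$ act as $\rho$ makes $\Lambda$ a free $R$-module of rank $4$, with $(\alpha\lambda)^2=|\alpha|^2\lambda^2$ for $\alpha\in R$. The submodule $Rv$ contains no root. It is primitive, since $2$ is not the norm of an element of $R$. Therefore
\[
A=\Hom_R(\Lambda,E)\simeq E^4,\qquad A_0=\Hom_R(\Lambda/Rv,E)\simeq E^3 .
\]
Put $\Delta=\Delta_3$, and call its variables $t_1,t_2,t_3$. By Proposition \ref{prop:disc},
\[
K:=\bC(A_0)^{\mu_6}=\bC(t_1,t_2,t_3),\qquad\bC(A_0)=K(w_0),\qquad w_0^6=\Delta,\qquad[\zeta]^*w_0=\zeta w_0 .
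\]
Each $\lambda\in\Lambda$ gives an evaluation map $A_0\to E$. If $\lambda\notin Rv$, its coordinates $(\xi_\lambda,\eta_\lambda)$ are rational functions, and $w_0^2\xi_\lambda$, $w_0^3\eta_\lambda$ are $\mu_6$-invariant. They are the coordinates of a $K$-point of
\[
C_0\colon\ y^2=x^3+\Delta .
\]
In this way we obtain an $R$-linear map $\varphi_0\colon\Lambda\to C_0(K)$ with kernel $Rv$. Let $S\supset C_0$ be the marked del Pezzo surface over $K$ associated to $\varphi_0$ by Lemma \ref{lem:torelli}.

\begin{prop}\label{prop:S}
The surface $S$ has an equation $y^2=x^3+f(u_0,u_1)$, where $f$ is a squarefree sextic form over $K$, the curve $C_0$ is the member $u_1=0$, and $f(1,0)=\Delta$. The period of every smooth member of $|-K_S|$, over any extension of $K$, is $R$-linear.
\end{prop}

\begin{proof}
Since $\varphi_0\circ\rho=[\omega]\circ\varphi_0$, Lemma \ref{lem:torelli} gives an automorphism $\sigma$ of $S$, of order $3$, such that $\sigma_*=\rho$ on $\Lambda$ and $\sigma|_{C_0}=[\omega]$. The trace of $\rho$ is $-4$. By the Lefschetz formula, the fixed locus of $\sigma$ over $\overline K$ has Euler characteristic $2+1-4=-1$.

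If $\sigma$ acted non-trivially on the pencil $|-K_S|$, its fixed locus would lie in two members. Being smooth, it would consist of points and curves of genus one, and its Euler characteristic would be non-negative. Hence $\sigma$ preserves every member. The generic member then has an automorphism of order $3$ fixing $o$. So $a=0$ in \eqref{eq:weier}, and $\sigma$ multiplies $x$ by a primitive cube root of unity. Looking at $C_0$, we see that $\sigma$ restricts to $[\omega]$ on every smooth member $C$. It follows that $\varphi_C(\rho\lambda)=[\omega]\varphi_C(\lambda)$.

The form $f$ is squarefree because $S$ is smooth. Choose coordinates so that $C_0=\{u_1=0\}$. The elliptic curves $y^2=x^3+f(1,0)$ and $y^2=x^3+\Delta$ are isomorphic over $K$, so $f(1,0)/\Delta$ is a sixth power in $K$. Rescaling $u_0$, we get $f(1,0)=\Delta$.
\end{proof}

\section{The cases of dimension four and five}\label{sec:45}

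We keep the notation of Proposition \ref{prop:S} and put $g(z)=f(z,1)\in K[z]$. This is a separable polynomial of degree $6$ with leading coefficient $\Delta$.

\begin{prop}\label{prop:four}
The field $K(z)(\sqrt[6]{g})$ is the function field of $E^4$.
\end{prop}

\begin{proof}
Spread out $S$ to a family of marked del Pezzo surfaces $S_t\supset C_{0,t}$ over a dense open set $T\subset A_0/\mu_6$. After shrinking $T$, the conclusions of Proposition \ref{prop:S} hold for every $S_t$, and $t$ is the $\mu_6$-orbit obtained by composing the period of $C_{0,t}$ with the six isomorphisms $C_{0,t}\simeq E$. The field in the statement is the function field of the irreducible fourfold
\[
Z=\{(t,z,w)\in T\times\bC\times\bC^*\ |\ w^6=g_t(z)\}.
\]
A point of $Z$ determines a smooth anticanonical curve $C_{t,z}\colon y^2=x^3+g_t(z)$ of $S_t$, together with the isomorphism
\[
\iota_w\colon C_{t,z}\longrightarrow E,\qquad(x,y)\longmapsto(x/w^2,\,y/w^3).
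\]
Since periods are $R$-linear, we get a morphism
\[
\pi\colon Z\longrightarrow A,\qquad(t,z,w)\longmapsto\iota_w\circ\varphi_{C_{t,z}} .
\]
As $\dim Z=\dim A$, it is enough to prove that $\pi$ is injective.

Suppose that $\pi(t,z,w)=\pi(t',z',w')$. By Lemma \ref{lem:torelli} there is an isomorphism of marked surfaces $\psi\colon S_t\to S_{t'}$ which maps $C_{t,z}$ to $C_{t',z'}$ and satisfies $\iota_{w'}\circ\psi=\iota_w$ on this curve. The periods of $\psi(C_{0,t})$ and of $C_{0,t'}$ both vanish on $v$, so these two curves coincide by Lemma \ref{lem:unique}. Hence $t$ and $t'$ are the same $\mu_6$-orbit, that is, $t=t'$. Now $\psi$ is an automorphism preserving the marking, so it is the identity. We conclude that $z=z'$ and $\iota_w=\iota_{w'}$, and the latter gives $w=w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA} for $n=4$]
The polynomial $\Delta$ is squarefree by Lemma \ref{lem:squarefree}. By Proposition \ref{prop:four} and Lemma \ref{lem:leading}, $E^4$ is birational to $V_G$ for a squarefree $G$ in four variables. We conclude by Lemma \ref{lem:normal}.
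\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA} for $n=5$]
By Proposition \ref{prop:four}, the function field of $E^5=E^4\times E$ is $K(z,w,\xi,\eta)$, where $w^6=g(z)$ and $\eta^2=\xi^3+1$. The functions $x=w^2\xi$ and $y=w^3\eta$ satisfy $y^2=x^3+g(z)$, which is the affine equation of $S$. Thus
\[
\bC(E^5)=K(S)\big(\sqrt[6]{f(z,1)}\big),\qquad z=u_0/u_1 .
\]
By construction $S$ is the blow up of $\bP^2_K$ at eight $K$-points, and $u_0,u_1$ correspond to cubic forms $G_0,G_1$ over $K$. So $\bC(E^5)$ is the function field of the sextuple cover of $\bP^2_K$ defined by the form
\[
F=f(G_0,G_1)
\]
of degree $18$. Over $\overline K$ this is a product of six distinct irreducible cubics, hence it is squarefree.

The cubic $G_1=0$ is $C_0$, which has infinitely many $K$-points because the image of $\varphi_0$ is infinite. Choose one of them at which $G_0$ does not vanish, and take coordinates in which it is $p=(0:0:1)$. Then
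\[
F(0,0,1)=f(1,0)\,G_0(0,0,1)^6\in\Delta\cdot(K^*)^6 .
\]
We now restrict $F$ to the generic line through $p$. The polynomial $F(1,s,z')\in K(s)[z']$ is separable of degree $18$, and its leading coefficient is $F(0,0,1)$. Since $K(s)=\bC(t_1,t_2,t_3,s)$ and $\Delta$ is squarefree in $\bC[t_1,t_2,t_3,s]$, Lemma \ref{lem:leading} applies. So $E^5$ is birational to $V_G$ for a squarefree $G$ in five variables, and Lemma \ref{lem:normal} completes the proof.
\end{proof}

\begin{rem}
Cutting the hypersurfaces of Theorem \ref{ThmA} with planes, we find that three general points of $E^n$, for $n=3,4,5$, lie on a curve birational to a smooth plane curve.
\end{rem}

\end{document}
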